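\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathscr P}
\newcommand{\Rec}{\mathcal R}

\title{\large\bf Hessian estimates for fully nonlinear elliptic equations without convexity: a necessary and sufficient condition, oblique problems and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the uniformly elliptic equations $F(D^2u)=f$ that have interior $W^{2,p}$ estimates for all $p\in(n,\infty)$. They are exactly those whose recession equations have no non-affine entire solution growing like a power less than two. Equivalently, $C^{1,\alpha}$ estimates for all $\alpha<1$ already imply $W^{2,p}$ estimates for all $p$, so Caffarelli's hypothesis on second derivatives can be removed. The same Liouville condition gives global estimates for oblique problems in $C^1$ domains, with no regularity hypothesis on a boundary model problem. In the borderline case we show that BMO estimates can fail when the recession operator is the Laplacian, contrary to statements in the literature. As an application of the method, we prove that in dimension three every equation with a rotation invariant recession operator has solutions in $W^{2,p}$ for some $p>1$, without convexity and for every ellipticity ratio.
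\end{abstract}

\section{Introduction}

This paper concerns the integrability of second derivatives of viscosity solutions to
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
|F(D^2u,x)|&\le& f(x)+\sigma|Du|&\text{in }\Omega,\\
\beta(x)\cdot Du+\gamma(x)u&=&g(x)&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $F$ is uniformly elliptic and $\beta$ is oblique. We use an inequality in order to include obstacle problems, as well as equations $F(D^2u,Du,u,x)=f$ that are Lipschitz in $Du$ and $u$.

Fix $0<\lambda\le\Lambda$ and let $\PP^\pm$ be the corresponding Pucci operators. Denote by $\mathcal E$ the set of functions $G:\Sym(n)\to\R$ such that
\[
G(0)=0,\qquad \PP^-(X-Y)\le G(X)-G(Y)\le\PP^+(X-Y).
\]
It is compact under locally uniform convergence. For $t>0$ we write $F_t(X,x)=t^{-1}F(tX,x)$.

\begin{definition}[{\bf Recession operators and Liouville exponent}]
The \emph{recession set} $\Rec(F)$ consists of all locally uniform limits of sequences $F_{t_j}(\cdot,x_j)$ with $t_j\to\infty$ and $x_j\in\overline\Omega$. For $\alpha\in(0,1)$ consider the property
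\begin{itemize}
\item[$(\mathrm L_\alpha)$] If $G\in\Rec(F)$, $G(D^2h)=0$ in $\R^n$ and $|h(x)|\le C(1+|x|)^{1+\alpha}$, then $h$ is affine.
\end{itemize}
The \emph{Liouville exponent} $\alpha_F$ is the supremum of the $\alpha\in(0,1)$ for which $(\mathrm L_\alpha)$ holds.
\end{definition}

The set $\Rec(F)\subset\mathcal E$ is compact and invariant under $G\mapsto G_t$. If $F$ is independent of $x$ and $F^\sharp=\lim_{t\to\infty}F_t$ exists, then $\Rec(F)=\{F^\sharp\}$ and $F^\sharp$ is positively homogeneous. By the Krylov--Safonov theory, $(\mathrm L_\alpha)$ always holds for a small $\alpha=\alpha(n,\lambda,\Lambda)$.

Bessa, da Silva, Frederico and Ricarte \cite{BSFR} obtained global $W^{2,p}$ estimates for oblique problems by assuming that $F^\sharp$ has $C^{1,1}$ estimates up to the boundary. Their work belongs to a program, going back to Caffarelli \cite{C}, that asks how much of convexity the Calder\'on--Zygmund theory needs. We answer this question for the full range of finite exponents: the exact condition is $\alpha_F=1$.

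\subsection{Assumptions and main results}

We write $|X|^2=\tr X^2$ and $B_r=B_r(0)$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$. Our standing assumptions are the following.

\begin{enumerate}
\item[(H1)] ({\bf Ellipticity}) $F$ is continuous on $\Sym(n)\times\overline\Omega$, and $F(\cdot,x)\in\mathcal E$ for every $x$.
\item[(H2)] ({\bf Mean continuity at infinity}) Uniformly in $x_0\in\overline\Omega$,
\[
r^{-n}\int_{B_r(x_0)\cap\Omega}\ \sup_{|X|\le1}|F_t(X,x)-F_t(X,x_0)|\,dx\to0\quad\text{as }(t,r)\to(\infty,0).
\]
\item[(H3)] ({\bf Data}) $\Omega$ is a bounded $C^1$ domain with inner normal $\nu$. The functions $\beta,\gamma,g$ are Lipschitz, $|\beta|\le1$ and $\beta\cdot\nu\ge\mu_0>0$. Finally, $\sigma\ge0$ and $0\le f\in C(\overline\Omega)$.
\end{enumerate}

\begin{theorem}[{\bf Global $W^{2,p}$ estimates}]\label{T1}
There is a universal $\varepsilon\in(0,1)$ with the following property. Assume {\rm(H1)--(H3)}, and let
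\[
1<p<\infty,\qquad p\,(1-\alpha_F)<\varepsilon,\qquad q>n,\qquad q\ge p.
\]
Then every viscosity solution $u\in C(\overline\Omega)$ of \eqref{P} belongs to $W^{2,p}(\Omega)$, and
\begin{equation}\label{glob}
\|u\|_{W^{2,p}(\Omega)}\le C\big(1+\|u\|_{L^\infty(\Omega)}+\|f\|_{L^q(\Omega)}+\|g\|_{C^{0,1}(\partial\Omega)}\big),
\end{equation}
where $C$ depends only on $F,\Omega,\beta,\gamma,\sigma,p,q$. In particular, if $\alpha_F=1$, then \eqref{glob} holds with $q=p$ for every $p\in(n,\infty)$.
\end{theorem}

The hypothesis concerns entire solutions only, and it says nothing about their second derivatives. It holds with $\alpha_F=1$ if the recession operators have interior $C^{1,1}$ estimates, for instance if they are convex. For interior estimates it cannot be weakened.

\begin{theorem}[{\bf Characterization}]\label{T2}
For $F\in\mathcal E$ the following are equivalent.
\begin{enumerate}
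\item[(a)] $\alpha_F=1$.
\item[(b)] For every $G\in\Rec(F)$, every solution of $G(D^2h)=0$ in a ball is locally $C^{1,\alpha}$ for all $\alpha<1$.
\item[(c)] For every $\alpha<1$ there is $C$ such that solutions of $F(D^2u)=0$ in $B_1$ satisfy $\|u\|_{C^{1,\alpha}(B_{1/2})}\le C(1+\|u\|_{L^\infty(B_1)})$.
\item[(d)] For every $p\in(n,\infty)$ there is $C$ such that solutions of $F(D^2u)=f$ in $B_1$, with $f\in C(\overline B_1)$, satisfy
\[
\|u\|_{W^{2,p}(B_{1/2})}\le C\big(1+\|u\|_{L^\infty(B_1)}+\|f\|_{L^p(B_1)}\big).
\]
\end{enumerate}
For a single $p>n$, the estimate in {\rm(d)} holds if $p(1-\alpha_F)<\varepsilon$ and fails if $p(1-\alpha_F)>n$.
\end{theorem}

Thus Morrey's embedding can be reversed for these equations. The only obstruction to a full Calder\'on--Zygmund theory is a power singularity, at a single point, of a solution to a recession equation.

The situation is different at $p=\infty$, where the recession operator no longer decides the matter.

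\begin{theorem}[{\bf Failure of BMO estimates}]\label{T3}
Let $n\ge4$ and let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. There are a uniformly elliptic $F$ with $F(0)=0$ and
\[
|F(X)-\tr X|\le\omega(|X|),
\]
and a viscosity solution of $F(D^2u)=0$ in $B_1$, such that $D^2u\notin \mathrm{BMO}(B_{1/2})$ and $Du$ is not log-Lipschitz at the origin. If $n\ge5$, then $u$ can be taken independent of $x_n$.
\end{theorem}

The condition on $\omega$ is sharp: if $\omega$ is bounded, then $\Delta u$ is bounded and $D^2u\in\mathrm{BMO}_{\rm loc}$. When $\omega(t)=o(t)$, the recession operator is the Laplacian. Taking $n\ge5$ and the homogeneous Neumann condition on $\{x_n=0\}$, we see that \cite[Theorem 1.4]{BSFR} needs an additional hypothesis. The same is true of any interior BMO or log-Lipschitz statement that assumes only regularity of the recession equation; compare \cite[Section 7]{PT} and \cite{ST}.

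\subsection{Applications to isotropic equations and obstacle problems}

Call $G$ \emph{isotropic} if $G(O^TXO)=G(X)$ for all orthogonal $O$. In dimension three this symmetry gives a Sobolev estimate with no regularity or Liouville hypothesis.

\begin{theorem}[{\bf Isotropic recession operators in $\R^3$}]\label{T4}
Let $n=3$. There is $p=p(\lambda,\Lambda)\in(1,3)$ with the following property. If {\rm(H1)--(H3)} hold and every $G\in\Rec(F)$ is isotropic and positively homogeneous, then every solution of \eqref{P} belongs to $W^{2,p}(\Omega)$ and satisfies \eqref{glob} for each $q>3$. If in addition every $G\in\Rec(F)$ is odd, then $u\in W^{2,p'}_{\rm loc}(\Omega)$ for some $p'>2$.
\end{theorem}

This covers every uniformly elliptic function of the eigenvalues for which $F^\sharp$ exists. An example is $a_1\lambda_1+a_2\lambda_2+a_3\lambda_3$, with arbitrary positive weights on the ordered eigenvalues.

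\begin{corollary}[{\bf Obstacle problems}]
Assume {\rm(H1)--(H3)} and $\alpha_F=1$, and let $\phi\in C^2(\overline\Omega)$ and $f_0\in C(\overline\Omega)$. Suppose that $u\ge\phi$, that $F(D^2u,x)\le f_0$ with equality in $\{u>\phi\}$, and that $\beta\cdot Du+\gamma u=g$ on $\partial\Omega$. Then \eqref{glob} holds for $q=p\in(n,\infty)$ with $f=|f_0|+|D^2\phi|$.
\end{corollary}

Indeed, a function touching $u$ from above at a contact point also touches $\phi$ from above. Hence $|F(D^2u,x)|\le|f_0|+C|D^2\phi|$, and Theorem \ref{T1} applies.

\subsection{Hessian estimates without convexity: state of the art}

For general $F$, Lin's estimate \cite{Lin,CC} gives only $D^2u\in L^\varepsilon$ for a small $\varepsilon$; see \cite{NT} for sharp exponents for supersolutions. Nadirashvili and Vl\u adu\c t \cite{NV} found power singularities in dimension five, and Kim \cite{Kim} recently found singular solutions in dimension four. Le, Sun and Tran \cite{LST} showed that linear equations with measurable coefficients in $\R^3$ have no $W^{1,1}$ estimate. Thus Theorem \ref{T4} cannot be obtained by applying linear theory to the derivatives of $u$.

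Caffarelli \cite{C} proved $W^{2,p}$ estimates assuming $C^{1,1}$ estimates for the homogeneous equation. Li and Zhang \cite{LZ1} weakened this to a Sobolev estimate for second derivatives. Conditions at infinity were studied by Krylov \cite{Kr}, Silvestre and Teixeira \cite{ST}, Pimentel and Teixeira \cite{PT}, and Huang \cite{Hu}. For oblique problems see Byun and Han \cite{BH}, the paper \cite{BSFR}, and Dong and Li \cite{DL}, who allow domains with small Lipschitz constant. All the $W^{2,p}$ theorems in these works assume, directly or through convexity, a bound on second derivatives for a model equation. Fractional Sobolev estimates without such a bound appear in \cite{PST}, and the passage from qualitative regularity to uniform estimates is studied in \cite{SoT}.

The observation behind Theorems \ref{T1} and \ref{T2} is Proposition \ref{interp}. The $W^{3,\varepsilon}$ estimate of Armstrong, Silvestre and Smart \cite{ASS} holds for every operator. Interpolated with a $C^{1,\alpha}$ estimate, it gives the integrability exponent $\varepsilon/(1-\alpha)$ for the Hessian, so the smallness of $\varepsilon$ is harmless as $\alpha\to1$. The surrounding arguments use Simon's blow-up method \cite{Si}, the level set iteration of \cite{C,CP}, and the familiar fact that the oblique derivative solves a Dirichlet problem \cite{MS,LZ2}. Theorem \ref{T3} modulates Kim's logarithmic solution and relies on his main inequality. Theorem \ref{T4} rests on an algebraic alternative, Lemma \ref{alg}.

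Section \ref{S2} collects the tools. Sections \ref{S3}, \ref{S4} and \ref{S5} treat the $W^{2,p}$ estimates, the BMO counterexample and the isotropic case, respectively.

\section{Preliminaries and auxiliary results}\label{S2}

Viscosity solutions are understood as in \cite{CC,LZ2}. If $\varphi\in C^2$ touches a solution of \eqref{P} from above at $x$, then $F(D^2\varphi,x)\ge-f-\sigma|D\varphi|$ when $x\in\Omega$, and $\beta\cdot D\varphi+\gamma u\ge g$ when $x\in\partial\Omega$. For touching from below, the conditions are $F(D^2\varphi,x)\le f+\sigma|D\varphi|$ and $\beta\cdot D\varphi+\gamma u\le g$.

For $u$ continuous on an open set $V$ and $x\in V$, let
\[
\Theta(u,V)(x)=\inf\big\{K:\ |u(y)-\ell(y)|\le K|y-x|^2\text{ on }V\text{ for some affine }\ell\big\}.
\]
When it is finite, the infimum is attained by the tangent function $\ell_x$ of $u$ at $x$. The function $\Theta(u,V)$ is lower semicontinuous. It bounds second difference quotients, so $\|D^2u\|_{L^p(U)}\le C\|\Theta(u,V)\|_{L^p(U)}$ for $p>1$ and open $U\subset V$; see \cite[Proposition 1.1]{CC}.

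We shall often localize $\Theta$ as follows. Suppose that $B_\rho(x_0)\subset V$ and that $|u-\ell|\le N(\rho^2+|y-x_0|^2)$ on $V$ for an affine $\ell$. Then
\begin{equation}\label{loc}
\Theta(u,V)\le C(n)\big(N+\Theta(u,B_\rho(x_0))\big)\quad\text{in }B_{\rho/2}(x_0).
\end{equation}
To see this, let $N'$ be the value of the bracket at $x\in B_{\rho/2}(x_0)$. Then $|\ell_x-\ell|\le CN'\rho^2$ in $B_\rho(x_0)$. Hence $|\ell_x-\ell|\le CN'|y-x_0|^2$ outside this ball, where also $|y-x_0|\le2|y-x|$.

We use three known results.

\begin{lemma}[{\bf H\"older and $W^{2,\varepsilon}$ estimates}]\label{K1}
There are universal $\alpha_0,\varepsilon\in(0,1)$ with the following property. Suppose that $\PP^-(D^2w)-|Dw|\le f$ and $\PP^+(D^2w)+|Dw|\ge-f$ in $B_1$, with $f\ge0$ continuous. Put $N=\|w\|_{L^\infty}+\|f\|_{L^n}$. Then
\[
\|w\|_{C^{\alpha_0}(B_{1/2})}\le CN,\qquad |\{\Theta(w,B_1)>t\}\cap B_{1/2}|\le C(N/t)^\varepsilon\quad(t>0).
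\]
\end{lemma}

For the first estimate see \cite{CC,KS}. The second is \cite[Lemma 7.8]{CC} when there is no gradient term. In general, normalize $N=1$ and apply the one-sided form of that lemma to $e^{\pm w}$, which satisfy $\PP^+(D^2e^{\pm w})\ge-C(1+f)$. This $\varepsilon$ is the one in Theorem \ref{T1}.

\begin{lemma}[{\bf $W^{3,\varepsilon}$ estimate}, {\cite[Section 5]{ASS}}]\label{K2}
Let $G\in\mathcal E$, $G(D^2h)=0$ in $B_1$, $|h|\le1$ and $t>0$. For all $x\in B_{1/2}$ outside a set of measure $Ct^{-\varepsilon}$, there is a quadratic polynomial $P_x$ with $|h(y)-P_x(y)|\le t|y-x|^3$ for $y\in B_{3/4}$.
\end{lemma}

No smoothness of $G$ is needed. One applies Lemma \ref{K1} to the partial derivatives of $h$, which satisfy the extremal inequalities by \cite[Proposition 5.5]{CC}, and integrates along segments.

\begin{lemma}[{\bf Flat oblique problems}, {\cite[Theorems 1.2 and 3.1]{LZ2}}]\label{K3}
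Let $G\in\mathcal E$, $|b|\le1$, $b_n\ge\mu_0$ and $c\in\R$. Consider $G(D^2h)=0$ in $B_1^+=B_1\cap\{y_n>0\}$, with $b\cdot Dh=c$ on the flat boundary.
\begin{enumerate}
\item[(i)] Solutions satisfy $\|h\|_{C^1(\overline{B^+_{1/2}})}\le C(\|h\|_{L^\infty}+|c|)$. In particular, the boundary condition holds classically.
\item[(ii)] If $\overline h$ is an upper semicontinuous subsolution and $\underline h$ is a lower semicontinuous supersolution, then $b\cdot D(\overline h-\underline h)\ge0$ on the flat boundary in the viscosity sense.
\end{enumerate}
\end{lemma}

We also need the barrier
\begin{equation}\label{bar}
\varphi_0(y)=|y'|^2+\frac{n\Lambda}{\lambda}(2y_n-y_n^2)\quad\text{in }\{|y'|<1,\ 0<y_n<1\}.
\end{equation}
It satisfies $\PP^+(D^2\varphi_0)<0$ and $\varphi_0\ge0=\varphi_0(0)$. On the top and the side of the cylinder, $\varphi_0\ge1$.

\subsection{A compactness device}

Below, $\HH$ is either $\R^n$ or an open half-space, and $0\in\overline\HH$. A \emph{model solution} is a continuous solution of
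\begin{equation}\label{M}
G(D^2v)=0\ \text{ in }\HH,\qquad b\cdot Dv=c\ \text{ on }\partial\HH,
\end{equation}
where $G\in\Rec(F)$, $b$ and $c$ are constant, $|b|\le1$ and $b\cdot\nu\ge\mu_0$. The boundary condition is absent if $\HH=\R^n$.

\begin{lemma}[{\bf Compactness}]\label{comp}
Let $\Omega_j\to\HH$ locally in $C^1$, let $R_j\to\infty$, and fix $s>n$. Let $v_j$ be locally uniformly bounded solutions of
\[
|F^j(D^2v_j,y)|\le f_j+\sigma_j|Dv_j|\ \text{ in }\Omega_j\cap B_{R_j},\qquad \beta_j\cdot Dv_j=g_j\ \text{ on }\partial\Omega_j\cap B_{R_j}.
\]
Here $F^j(\cdot,y)\in\mathcal E$, $f_j\ge0$, and all data are continuous up to $\partial\Omega_j$. Suppose that $\sigma_j\to0$, that $\beta_j\to b$ and $g_j\to c$ locally uniformly, and that for every $R$,
\[
e_{j,R}:=f_j+\sup_{|X|\le R}|F^j(X,\cdot)-G(X)|\to0\quad\text{in }L^s(\Omega_j\cap B_R).
\]
Then there is a solution $v$ of \eqref{M} such that, along a subsequence, $v_j(y_j)\to v(y)$ whenever $\overline\Omega_j\ni y_j\to y$.
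\end{lemma}

\begin{proof}
By Lemma \ref{K1} we may assume that $v_j$ converges locally uniformly in $\HH$. Let $\overline v\ge\underline v$ be its upper and lower half-relaxed limits on $\overline\HH$. They agree in $\HH$. In the half-space case use coordinates with $\HH=\{y_n>0\}$.

Suppose that $\overline v$ is not a subsolution of \eqref{M}, and let $\varphi$ be a test function that violates the condition at $z$. We may assume that the touching is strict. If $z\in\partial\HH$, add $\eta y_n-Ly_n^2$ to $\varphi$, with $\eta>0$ small and $L$ large. In either case we then have $G(D^2\varphi(z))<0$, and also $b\cdot D\varphi(z)<c$ if $z\in\partial\HH$.

Fix $R$ large. Choose smooth functions $\tilde e_j\ge e_{j,R}\mathbf 1_{\overline\Omega_j}$ on $\overline B_R$ tending to zero in $L^s$. Solve $\PP^+(D^2\psi_j)=-\tilde e_j$ in $B_R$ with zero boundary values. By the theory of convex equations \cite[Chapters 6--9]{CC}, $\psi_j\in C^2$ and $\psi_j\to0$ in $W^{2,s}_{\rm loc}$, hence in $C^1_{\rm loc}$.

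Along a subsequence, $v_j-\varphi-\psi_j$ has local maxima $z_j\to z$ in $\overline\Omega_j$. For large $j$ the boundary condition excludes $z_j\in\partial\Omega_j$. At an interior maximum,
\[
-f_j-o(1)\le F^j(D^2\varphi+D^2\psi_j,z_j)\le F^j(D^2\varphi,z_j)-\tilde e_j\le G(D^2\varphi)-f_j,
\]
which is also impossible. Thus $\overline v$ is a subsolution, and likewise $\underline v$ is a supersolution.

The function $W=\overline v-\underline v$ vanishes in $\HH$. Suppose $W(z)>0$. For large $M$, the function $W-M|y-z|^2$ has a positive local maximum, necessarily on $\partial\HH$. Up to a constant, $M|y-z|^2-Ly_n$ touches $W$ from above at that point, locally, for every $L$. For large $L$ this contradicts Lemma \ref{K3}(ii). Hence $\overline v=\underline v$.
\end{proof}

\section{$W^{2,p}$ estimates: Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

We first turn the Liouville property into a pointwise estimate, both in the interior and on the boundary.

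\begin{lemma}\label{holder}
Assume $(\mathrm L_\alpha)$. Let $\HH=\R^n$ or $\HH=\{y_n>0\}$, and let $h$ solve \eqref{M} in $B_1$, with $c=0$ and $|h|\le1$. Then there is an affine $\ell$ such that
\[
|h(y)-\ell(y)|\le C|y|^{1+\alpha}\quad\text{in }\HH\cap B_1,
\]
where $C$ depends only on $\Rec(F)$, $\alpha$ and $\mu_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Liouville theorem in the half-space.} Let $v$ solve \eqref{M} in $\{y_n>0\}$ with $c=0$ and $|v|\le C(1+|y|)^{1+\alpha}$. By Lemma \ref{K3}(i), $w=b\cdot Dv$ is continuous, vanishes on the boundary, and is $O(R^\alpha)$ in $B_R^+$. It satisfies $\PP^-(D^2w)\le0\le\PP^+(D^2w)$. Comparison with the barrier \eqref{bar}, dilated by $R$ and centered at $(y',0)$, gives $|w(y)|\le CR^{\alpha-1}y_n$ for large $R$. Thus $w=0$.

Extend $v$ to $\R^n$ by keeping it constant along $b$. The extension has the same growth and is locally a translate of $v$, so it is an entire solution. By $(\mathrm L_\alpha)$ it is affine.

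\emph{Step 2: blow-up.} Let $\mathcal L$ be the space of affine functions, subject to $b\cdot D\ell=0$ in the half-space case. Put
\[
e_h(r)=\min_{\ell\in\mathcal L}\|h-\ell\|_{L^\infty(\HH\cap B_r)},\qquad \theta(r)=\sup_h\sup_{r\le\rho\le1}\rho^{-1-\alpha}e_h(\rho),
\]
where the first supremum runs over all $G,b,h$ as in the statement. It suffices to show that $\theta$ is bounded, since the best approximations on dyadic balls then converge to the required $\ell$.

Otherwise there are $h_j$ and $r_j\ge1/j$ with $r_j^{-1-\alpha}e_{h_j}(r_j)\ge\theta(1/j)/2\to\infty$. In particular $r_j\to0$. Let $\ell_j$ attain $e_{h_j}(r_j)$ and set $v_j(y)=(h_j-\ell_j)(r_jy)/e_{h_j}(r_j)$. Then
\[
\|v_j\|_{L^\infty(\HH\cap B_1)}=e_{v_j}(1)=1,\qquad e_{v_j}(R)\le2R^{1+\alpha}\quad(1\le R\le1/r_j).
\]
Comparing best approximations on dyadic balls gives $|v_j|\le C(1+|y|)^{1+\alpha}$. Since $\Rec(F)$ is compact and scale invariant, Lemma \ref{comp} yields a model solution $v$ with this growth, with $c=0$, and with $e_v(1)=1$. This contradicts $(\mathrm L_\alpha)$ or Step 1.
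\end{proof}

For $m>0$ consider the following property.
\begin{itemize}
\item[$(\mathrm W_m)$] There is $C$ such that, whenever $G\in\Rec(F)$, $G(D^2h)=0$ in $B_1$ and $|h|\le1$,
\[
|\{\Theta(h,B_1)>k\}\cap B_{1/2}|\le Ck^{-m}\quad\text{for all }k>0.
\]
\end{itemize}

\begin{proposition}[{\bf From H\"older to Sobolev regularity}]\label{interp}
Property $(\mathrm L_\alpha)$ implies $(\mathrm W_m)$ with $m=\varepsilon/(1-\alpha)$.
\end{proposition}

\begin{proof}
For $x\in B_{1/2}$, Lemma \ref{holder} gives
\begin{equation}\label{c1a}
|h(y)-\ell_x(y)|\le C|y-x|^{1+\alpha}\quad\text{for }y\in B_1.
\end{equation}
Fix $r\le1/4$. By Lemma \ref{K2}, outside a set of measure $Cr^\varepsilon$ we also have $|h-P_x|\le r^{-1}|y-x|^3$ in $B_r(x)$.

For such $x$, the difference $P_x-\ell_x$ is a quadratic form in $y-x$. It is bounded on $B_r(x)$ by $r^2+Cr^{1+\alpha}$, so $|D^2P_x|\le Cr^{\alpha-1}$. It follows that
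\[
|h(y)-\ell_x(y)|\le Cr^{\alpha-1}|y-x|^2
\]
for $|y-x|<r$. For $|y-x|\ge r$ the same inequality follows from \eqref{c1a}. Hence
\[
|\{\Theta(h,B_1)>Cr^{\alpha-1}\}\cap B_{1/2}|\le Cr^\varepsilon.
\]
This is $(\mathrm W_m)$ for large $k$, and for bounded $k$ there is nothing to prove.
\end{proof}

\begin{lemma}[{\bf Power decay up to the boundary}]\label{decay}
Assume $(\mathrm W_m)$. If $\HH\ne\R^n$, assume also $(\mathrm L_\alpha)$ for some $\alpha$ with $m(1-\alpha)<1$. Then every model solution with $|v(y)|\le|y|^2$ in $\HH$ satisfies
\[
|\{\Theta(v,\HH)>k\}\cap B_1|\le Ck^{-m}\quad(k>0),
\]
with $C$ independent of $v,\HH,G,b,c$.
\end{lemma}

\begin{proof}
If $B_2\subset\HH$, use $(\mathrm W_m)$ and \eqref{loc}.

Otherwise we first bound $c$. Center the barrier \eqref{bar} at a point of $\partial\HH\cap B_2$. For a large absolute constant $C$, the maximum of $\pm v-C\varphi_0$ over the closed cylinder is attained neither in the interior nor on the top or the side. The boundary condition at the maximum gives $|c|\le C$.

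After subtracting a bounded linear function, we may apply Lemma \ref{holder} at each $z\in\partial\HH\cap B_{10}$. Together with the quadratic growth of $v$, it gives an affine $\ell^z$ with
\[
|v-\ell^z|\le C\big(|y-z|^{1+\alpha}+|y-z|^2\big)\quad\text{in }\HH.
\]

Cover $\HH\cap B_1$ by Whitney balls $B_{\rho/2}(x_0)$. Here $\rho\le1$ is dyadic and comparable to $\operatorname{dist}(x_0,\partial\HH)$, we have $B_\rho(x_0)\subset\HH$, and each $\rho$ occurs at most $C\rho^{1-n}$ times. If $z$ is the boundary point nearest to $x_0$, then $|v-\ell^z|\le C\rho^{\alpha-1}(\rho^2+|y-x_0|^2)$. The rescaled form of $(\mathrm W_m)$ and \eqref{loc} give
\[
|\{\Theta(v,\HH)>k\}\cap B_{\rho/2}(x_0)|\le C\rho^n(\rho^{\alpha-1}/k)^m.
\]
The sum over all the balls is at most $Ck^{-m}\sum_\rho\rho^{1-m(1-\alpha)}\le Ck^{-m}$.
\end{proof}

The next result carries this decay back to $F$. It does not require $m>n$, which matters for Theorem \ref{T4}.

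\begin{proposition}[{\bf Transfer}]\label{transfer}
Assume {\rm(H1)--(H3)} and $(\mathrm W_m)$, and let $1<p<m$, $q>n$, $q\ge p$.
\begin{enumerate}
\item[(i)] If $\Omega=B_1$, every bounded solution of the first line of \eqref{P} satisfies
\[
\|u\|_{W^{2,p}(B_{1/2})}\le C\big(1+\|u\|_{L^\infty(B_1)}+\|f\|_{L^q(B_1)}\big).
\]
\item[(ii)] If also $(\mathrm L_\alpha)$ holds with $m(1-\alpha)<1$, then \eqref{glob} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U=B_{1/2}$ in case (i) and $U=\Omega$ in case (ii). Divide $u,f,g$ by the bracket $N\ge1$ on the right side of the desired estimate. Their norms are now at most one, and $F$ is replaced by $F_N$. No constant below depends on $N,u,f,g$.

Write $\Theta=\Theta(u,\Omega)$. Fix $s\in(n,q)$, extend $f$ by zero, and let $\mathfrak m=(\mathcal M(f^s))^{1/s}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $\|\mathfrak m\|_{L^q}\le C$.

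If $\Theta(x)\le t$ and $t\ge1$, then $|\ell_x|\le2$ on $\Omega\cap B_{t^{-1/2}}(x)$. This set contains a ball of radius comparable to $t^{-1/2}$, so
\begin{equation}\label{slope}
|D\ell_x|\le C\sqrt t.
\end{equation}

\smallskip\noindent\textbf{Claim.} \emph{There is $C_1$ such that for every $K>1$ there is $\delta>0$ with the following property. If $t\ge1/\delta$, $r\le\delta$, and $x_0\in U$ satisfies $\Theta(x_0)\le t$ and $\mathfrak m(x_0)\le\delta t$, then}
\begin{equation}\label{claim}
|\{\Theta>Kt\}\cap B_r(x_0)|\le C_1K^{-m}r^n.
\end{equation}

Fix $K$, which we may assume large. Take any sequence of normalized solutions $u_j$, with parameters $N_j,t_j,r_j,x_j$ satisfying these hypotheses for $\delta_j\to0$. It suffices to show that, along a subsequence, the left side of \eqref{claim} divided by $r_j^n$ has limit at most $CK^{-m}$, with $C$ independent of the sequence and of $K$.

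\emph{Step 1: the limit.} Let $\ell_j$ be the tangent function of $u_j$ at $x_j$, and set
\[
v_j(y)=\frac{(u_j-\ell_j)(x_j+r_jy)}{t_jr_j^2},\qquad\Omega_j=\frac{\Omega-x_j}{r_j}.
\]
Then $|v_j|\le|y|^2$ in $\Omega_j$. Along a subsequence $\Omega_j\to\HH$ and $F_{N_jt_j}(\cdot,x_j)\to G\in\Rec(F)$. In case (i), $\HH=\R^n$. The function $v_j$ solves a problem as in Lemma \ref{comp}, with $\sigma_j=\sigma r_j$ and
\[
F^j=F_{N_jt_j},\qquad f_j=\frac{f+\sigma|D\ell_j|}{t_j},\qquad\beta_j=\beta,\qquad g_j=\frac{g-\gamma u_j-\beta\cdot D\ell_j}{t_jr_j}.
\]
Here the right sides are evaluated at $x_j+r_jy$, and $f,g$ are the data of $u_j$. By (H2), \eqref{slope} and the bound on $\mathfrak m(x_j)$, we have $e_{j,R}\to0$ in $L^s$.

Suppose that $\HH$ is a half-space. The oscillation of $u_j$ in $B_{Rr_j}(x_j)$ is at most $C_R(\sqrt{t_j}\,r_j+t_jr_j^2)$. Since the boundary data are Lipschitz, the oscillation of $g_j$ in $B_R$ is at most $C_R(t_j^{-1/2}+r_j)$. Thus $g_j-c_j\to0$ locally uniformly for some constants $c_j$. These constants are bounded. Otherwise, Lemma \ref{comp} applied to $v_j/|c_j|$ would show that the zero function satisfies $b\cdot Dv=\pm1$.

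In all cases, therefore, a subsequence of $v_j$ converges to a model solution $v$ with $|v|\le|y|^2$.

\emph{Step 2: the level sets.} Let $k\ge1$ and $A=\{x\in\HH\cap B_1:\Theta(v,\HH)(x)\le k\}$. By Lemma \ref{K2}, for almost every $x\in A$ there is a quadratic polynomial $P$ with $|v-P|\le C_x|y-x|^3$ near $x$. Then $G(D^2P)=0$ and $|D^2P|\le Ck$.

Fix a small $\rho$. In $B_\rho(x)$, the function $v_j-P$ satisfies the extremal inequalities with gradient coefficient $\sigma_j$ and with a right side tending to zero in $L^n$. The rescaled Lemma \ref{K1} gives
\begin{equation}\label{dens}
\limsup_{j\to\infty}|\{\Theta(v_j-P,B_\rho(x))>1\}\cap B_{\rho/2}(x)|\le C(C_x\rho)^\varepsilon\rho^n.
\end{equation}

Let $\ell_x$ be the tangent function of $v$ at $x$. For large $j$ we have $|v_j-\ell_x|\le Ck(\rho^2+|y-x|^2)$ in all of $\Omega_j$. For $|y|\le4$ this follows from the convergence of $v_j$. For $|y|>4$ it follows from $|v_j|\le|y|^2$ and $|\ell_x|\le Ck|y|$. By \eqref{loc}, $\Theta(v_j,\Omega_j)\le C_2k$ at every point of $B_{\rho/2}(x)$ outside the set in \eqref{dens}, where $C_2=C_2(n)$.

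Choose $k=K/C_2$, and let $\chi$ be a weak-$*$ limit of the indicator functions of $\{\Theta(v_j,\Omega_j)>K\}\cap B_1$. By \eqref{dens} and Lebesgue differentiation, $\chi=0$ almost everywhere in $A$. It also vanishes almost everywhere outside $\HH\cap B_1$. Lemma \ref{decay} now gives $\int\chi\le CK^{-m}$. This proves the claim.

\emph{Step 3: iteration.} Let $E(t)=\{x\in U:\Theta(x)>t\text{ or }\mathfrak m(x)>\delta t\}$, which is an open set. For $x\in E(t)$ put $d(x)=\operatorname{dist}(x,U\setminus E(t))$.

Each set $U\cap B_{\delta/7}(x)$, $x\in U$, contains a ball of a fixed radius. By Lemma \ref{K1}, \eqref{loc} and the bound on $\|\mathfrak m\|_{L^q}$, this ball is not contained in $E(t)$ once $t\ge t_0$, for some $t_0=t_0(\delta)\ge1/\delta$. Thus $d\le\delta/7$ for such $t$.

By Vitali's lemma there are disjoint balls $B_{d_i}(x_i)$, with $x_i\in E(t)$ and $d_i=d(x_i)$, whose fivefold dilates cover $E(t)$. Each dilate lies in a ball $B_{7d_i}(x_i')$ with $x_i'\in U\setminus E(t)$. Also $d_i^n\le C|B_{d_i}(x_i)\cap U|$, and $B_{d_i}(x_i)\cap U\subset E(t)$. Summing \eqref{claim}, we get
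\[
|\{\Theta>Kt\}\cap U|\le C_3K^{-m}\big(|\{\Theta>t\}\cap U|+|\{\mathfrak m>\delta t\}\cap U|\big)\quad(t\ge t_0),
\]
with $C_3$ independent of $K$. Fix $K$ so that $C_3K^{p-m}\le1/2$. Multiplying by $t^{p-1}$ and integrating, we obtain for every $T$
\[
\int_U\min(\Theta,T)^p\le\frac12\int_U\min(\Theta,T)^p+C\int_U\mathfrak m^p+C.
\]
Hence $\|\Theta\|_{L^p(U)}\le C$. This bounds $D^2u$ in $L^p(U)$, and \eqref{slope} bounds $Du$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
Choose $\alpha<\alpha_F$ with $p<m:=\varepsilon/(1-\alpha)$. Then $(\mathrm L_\alpha)$ holds, and Proposition \ref{interp} gives $(\mathrm W_m)$. Since $m(1-\alpha)=\varepsilon<1$, Proposition \ref{transfer}(ii) applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
The same argument, with Proposition \ref{transfer}(i), proves the estimate in (d) whenever $p(1-\alpha_F)<\varepsilon$. In particular (a) implies (d). Morrey's embedding shows that (d) implies (c).

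Assume that the estimate in (c) holds for an exponent $\alpha$. Let $G=\lim F_{t_j}\in\Rec(F)$, and let $G(D^2h)=0$ near $\overline B_1$. By Perron's method, solve $F_{t_j}(D^2h_j)=0$ in $B_1$ with $h_j=h$ on $\partial B_1$. Equicontinuity, stability and uniqueness \cite[Proposition 4.14 and Corollary 5.4]{CC} give $h_j\to h$ uniformly. Applying (c) to $t_jh_j$ yields
\[
\|h_j\|_{C^{1,\alpha}(B_{1/2})}\le C\big(t_j^{-1}+\|h\|_{L^\infty(B_1)}\big).
\]
By translation and scaling, all solutions of all recession equations are locally $C^{1,\alpha}$. Thus (c) implies (b).

Finally, suppose that $\alpha_F<\alpha<\alpha'<1$. There is a non-affine entire solution $h$ of a recession equation with $|h|\le C(1+|x|)^{1+\alpha}$. With $e_h$ as in Lemma \ref{holder}, the function $R^{-1-\alpha'}e_h(R)$ is continuous, positive for $R\ge R_0$, and tends to zero. Let $R_j$ minimize it on $[R_0,j]$, so that $R_j\to\infty$. Let $\ell_j$ attain $e_h(R_j)$. The functions $h_j=(h-\ell_j)(R_j\,\cdot)/e_h(R_j)$ satisfy
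\[
|h_j|\le1\ \text{ in }B_1,\qquad e_{h_j}(r)\ge r^{1+\alpha'}\ \text{ for }R_0/R_j\le r\le1.
\]
A subsequence converges locally uniformly to a solution $h_\infty$ of a recession equation in $B_1$, and $e_{h_\infty}(r)\ge r^{1+\alpha'}$ for all $r<1$. This solution is not $C^{1,\alpha''}$ for any $\alpha''>\alpha'$. Hence (b) implies (a).

If the estimate in (d) holds for one $p>n$, the last two paragraphs give $\alpha_F\ge1-n/p$. This is the remaining assertion.
\end{proof}

\section{Failure of BMO estimates: Proof of Theorem \ref{T3}}\label{S4}

The usual proof of a BMO estimate subtracts quadratic polynomials whose Hessians $X_k$ may be unbounded. Near $X_k$, the error $F-F^\sharp$ is known only to be $o(|X_k|)$, and it need not be small. We construct a solution whose oscillation grows with this error, starting from the following result.

\begin{lemma}[Kim {\cite[Proposition 3.1]{Kim}}]\label{kim}
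There are a nonzero trace-free quadratic form $Q$ on $\R^4$, and an even function $\Phi\in C^\infty(\R^4\setminus\{0\})$ homogeneous of degree two, with the following property. The restriction $H$ of $D^2(\Phi+Q\log|x|)$ to $\mathbb S^3$ satisfies
\[
\max_{|e|=1,\ Q(e)=0}\big(H(\theta)-H(\theta')\big)e\cdot e\ \ge\ c\,d(\theta,\theta')
\]
for some $c>0$, where $d(\theta,\theta')=\min\{|\theta-\theta'|,|\theta+\theta'|\}$.
\end{lemma}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
It suffices to treat $n=4$. In higher dimensions, add $\sum_{i>4}X_{ii}$ to the operator and keep the solution independent of the new variables. Replacing $\omega(t)$ by $\inf_{0\le\tau\le t}\{\omega(\tau)+(t-\tau)/2\}$, we may assume that $\omega$ is $\frac12$-Lipschitz.

\emph{The solution.} Let $\eta>0$ be small. Choose a smooth, nondecreasing, unbounded function $a:[0,\infty)\to[1,\infty)$ with
\[
|a'|,\ |a''|,\ |a'''|\le\eta,\qquad a(s)=o\big(\omega(\sqrt s)\big)\quad\text{as }s\to\infty.
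\]
A sum of slow and widely spaced steps will do. Let $A(s)=\int_0^sa$. Then $A(s)/s\to\infty$ and $a/A\to0$. With $s=\log(1/|x|)$ and $\theta=x/|x|$, define
\[
u(x)=-A(s)Q(x)+a(s)\Phi(x),\qquad u(0)=0.
\]
For $x\ne0$ we have
\begin{equation}\label{hess}
D^2u=-A(s)D^2Q+a(s)H(\theta)+a'(s)H_1(\theta)+a''(s)H_2(\theta),
\end{equation}
where $H_1,H_2$ are smooth, even and independent of $a$. The coefficient of $a$ is $H$, as one sees by taking $A(s)=s$.

\emph{Differences of Hessians.} Take two points with coordinates $(s,\theta)$ and $(s',\theta')$, and let $D$ be the difference of the Hessians. Put
\[
\xi=|A(s)-A(s')|,\qquad\zeta=a(s')\,d(\theta,\theta').
\]
Since $A'\ge1$, each of $a,a',a''$ changes by at most $\eta\xi$ between $s$ and $s'$. Therefore
\[
D=D_0+O\big(\eta(\xi+\zeta)\big),\qquad D_0=\pm\xi D^2Q+a(s')\big(H(\theta)-H(\theta')\big).
\]
Lemma \ref{kim} gives $\lambda_{\max}(D_0)\ge c\zeta$. Since $Q$ is indefinite, also $\lambda_{\max}(D_0)\ge c\xi-C\zeta$. Combining the two bounds and taking $\eta$ small, we obtain
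\begin{equation}\label{hyp}
\lambda_{\max}(D)\ge c'(\xi+\zeta)\ge c''|D|.
\end{equation}

By \eqref{hess} there is $r_0>0$ such that, for $0<|x|<r_0$, we have $\lambda_{\max}(\pm D^2u)\ge c|D^2u|$ and $|D^2u|\ge\sqrt s$. Since $Q$ is trace-free, we may also arrange that
\begin{equation}\label{trace}
|\Delta u|\le Ca(s)\le\omega(\sqrt s)\le\omega(|D^2u|)\quad\text{for }0<|x|<r_0.
\end{equation}

\emph{The operator.} Let $\mathcal H=\{0\}\cup\{D^2u(x):0<|x|<r_0\}$. Take $\lambda=1/2$ and $\Lambda$ large. Then $\PP^+(Y-Y')\ge0$ for all $Y,Y'\in\mathcal H$. By subadditivity of $\PP^+$, the function
\[
F_0(X)=\inf_{Y\in\mathcal H}\PP^+(X-Y)
\]
belongs to $\mathcal E$ and vanishes on $\mathcal H$. Let $F(X)$ be the median of the three numbers
\[
\tr X-\omega(|X|),\qquad F_0(X),\qquad\tr X+\omega(|X|).
\]
Each of them is a uniformly elliptic function of $X$, and hence so is $F$. Moreover $|F(X)-\tr X|\le\omega(|X|)$, and $F=0$ on $\mathcal H$ by \eqref{trace}.

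Thus $F(D^2u)=0$ in $B_{r_0}\setminus\{0\}$. The quotient $u(x)/|x|^2$ tends to $+\infty$ along some rays and to $-\infty$ along others. So no test function touches $u$ at the origin, and $u$ is a viscosity solution in $B_{r_0}$.

By \eqref{hyp} and the monotonicity of $a$, the mean oscillation of $D^2u$ on $B_r$ is at least $c\,a(\log(1/r))$, which tends to infinity. Also $Du(0)=0$, while $\sup_{B_r}|u|/(r^2\log(1/r))\to\infty$. Hence $Du$ is not log-Lipschitz. The function $r_0^{-2}u(r_0x)$ has all the required properties in $B_1$.
\end{proof}

\section{Isotropic equations: Proof of Theorem \ref{T4}}\label{S5}

\begin{lemma}[{\bf An alternative in dimension three}]\label{alg}
Let $n=3$, and let $G\in\mathcal E$ be isotropic and positively homogeneous. Put $\Sigma=\{G=0\}\setminus\{0\}$. Then at least one of the following holds on all of $\Sigma$:
\[
\text{\rm(I)}\ \ |\tr X|<|X|,\qquad\text{\rm(II)}\ \ \tr X>0,\qquad\text{\rm(III)}\ \ \tr X<0.
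\]
\end{lemma}

\begin{proof}
Suppose that (I) fails. Replacing $G$ by $-G(-\,\cdot)$ if necessary, we find $Y\in\Sigma$ with $\tr Y\ge|Y|$. By ellipticity $Y$ has a negative eigenvalue. By homogeneity we may take its eigenvalues to be $y_1\ge y_2\ge y_3=-1$. The inequality $\tr Y\ge|Y|$ gives $y_1y_2\ge y_1+y_2>0$. Thus $y_1,y_2>0$ and $1/y_1+1/y_2\le1$, so
\[
y_1\ge2,\qquad y_2>1.
\]
Let $X\ne0$ satisfy $\tr X\le0$, and scale it to have eigenvalues $x_1\ge x_2\ge x_3=-1$. Then $x_1+x_2\le1$, so $x_1\le2$ and $x_2\le1/2$. After a rotation, $X\le Y$ and $X\ne Y$. Hence $G(X)<G(Y)=0$, and $X\notin\Sigma$. This proves (II).
\end{proof}

The operators in Lemma \ref{alg} form a compact set, and each alternative is an open condition. Consequently there is a universal $\kappa\in(0,1)$ such that, after replacing $G$ by $-G(-\,\cdot)$ if necessary, one of the following holds on $\Sigma$:
\begin{equation}\label{alt}
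\text{(I$'$)}\ \ |\tr X|\le\kappa|X|,\qquad\text{(II$'$)}\ \ \tr X\ge(1-\kappa)|X|.
\end{equation}
If $G$ is odd, then (I$'$) holds.

\begin{proposition}\label{iso}
Let $G$ be as in Lemma \ref{alg}, and let $G(D^2h)=0$ in $B_1\subset\R^3$ with $|h|\le1$. Then $\|D^2h\|_{L^m(B_{3/4})}\le C$ for universal constants $m>1$ and $C$. In case {\rm(I$'$)} one can take $m>2$.
\end{proposition}

We shall use the following consequence of the local maximum principle \cite[Theorem 4.8]{CC} and Poincar\'e's inequality. If the distributional Hessian of a solution $h$ is a measure, then
\begin{equation}\label{poin}
\inf_{\ell\text{ affine}}\|h-\ell\|_{L^\infty(B_r(x))}\le Cr^{-1}|D^2h|(B_{2r}(x)).
\end{equation}

\begin{proof}[Proof of Proposition \ref{iso}]
Every $X$ with $G(X)\ge0$ has the form $Y+tI$ with $G(Y)=0$ and $t\ge0$. The analogous statement, with $t\le0$, holds when $G(X)\le0$.

\emph{Case} (I$'$). This is a Cordes condition \cite{Ca}. To use it for a viscosity solution we need smooth approximations, which we construct in the spirit of Jensen \cite{J}. By the preceding observation, $h$ satisfies $\Delta h+\kappa|D^2h|\ge0\ge\Delta h-\kappa|D^2h|$ in the viscosity sense. Let $B=B_{7/8}$, $\tau\in(0,1)$ and $\chi(t)=\max\{-1,\min\{t,1\}\}$. Consider
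\begin{equation}\label{pen}
\Delta v+\chi\Big(\frac{h-v}{\tau}\Big)\big(\kappa|D^2v|+\tau\big)=0\ \text{ in }B,\qquad v=h\ \text{ on }\partial B.
\end{equation}

First replace the factor $\chi(\cdots)$ by a given H\"older function $a(x)$ with $|a|\le1$. The resulting operator is uniformly elliptic, and for each $x$ it is convex or concave. A viscosity solution exists by \cite{CKLS}. It belongs to $C^2(B)$ by \cite[Theorems 6.6 and 8.1]{CC}, and is therefore unique. By \cite[Proposition 4.13]{CC} it lies in a closed ball of a H\"older space on $\overline B$, and neither the ball nor the space depends on $a$. That ball is convex and compact for uniform convergence. Stability and uniqueness make the solution map continuous on it, so Schauder's fixed point theorem gives a classical solution $v$ of \eqref{pen}.

If $h-v$ had a maximum larger than $\tau$, then at that point $0\le\Delta v+\kappa|D^2v|=-\tau$, which is absurd. Arguing likewise at a minimum, we get
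\[
|h-v|\le\tau,\qquad|\Delta v|\le\kappa|D^2v|+\tau.
\]
The best constant $C_m$ in $\|D^2\varphi\|_{L^m}\le C_m\|\Delta\varphi\|_{L^m}$ equals one for $m=2$. By the Riesz--Thorin theorem, $\kappa C_m<1$ for some $m>2$. The usual cutoff and interpolation argument gives $\|D^2v\|_{L^m(B_{3/4})}\le C$. Letting $\tau\to0$ proves the assertion.

\emph{Case} (II$'$). Now $|X|\le C\tr X$ whenever $G(X)\ge0$. Hence $\tr((I+N)D^2h)\ge0$ for every sufficiently small constant symmetric matrix $N$. This holds in the viscosity sense, and therefore in distributions. Thus $\mu=\Delta h$ is a nonnegative measure, $|D^2h|\le C\mu$, and $\mu(B_{7/8})\le C$.

Let $w$ be the density of the absolutely continuous part of $\mu$. We claim that for each $\eta\in(0,1)$ and each ball $B$ with $8B\Subset B_1$,
\begin{equation}\label{rh}
\frac{\mu(B)}{|B|}\le C_\eta\Big(\frac1{|8B|}\int_{8B}w^{1/2}\Big)^2+\eta\,\frac{\mu(8B)}{|B|}.
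\end{equation}
After scaling we may assume that $B=B_1$, $\mu(B_8)=1$ and $\mu(B_1)>\eta$. By \eqref{poin} we may also assume that $|h|\le C$ in $B_4$.

Let $\bar h$ be the harmonic function in $B_2$ with boundary values $h$, and put $z=h-\bar h$. Green's formula gives $z(0)\le-2\delta$, where $\delta=c\eta$. Both $h$ and $\bar h$ have bounded H\"older norms in $\overline B_2$. So there is $\rho=\rho(\eta)\in(1,2)$ with $z+\delta\ge0$ on $\partial B_\rho$. By the interior estimates for $\bar h$, we have $\PP^-(D^2z)\le C_\eta$ in $B_\rho$.

Extend $\min\{z+\delta,0\}$ by zero from $B_\rho$ to $B_{2\rho}$. Let $\Gamma$ be its convex envelope and $S=\{z+\delta=\Gamma\}\cap B_\rho$. The proof of the Aleksandrov--Bakelman--Pucci estimate \cite[Lemmas 3.3--3.5]{CC} shows that $\Gamma\in C^{1,1}(B_\rho)$, that $0\le D^2\Gamma\le C_\eta I$ almost everywhere on $S$, and that
\[
\delta^3\le C\int_S\det D^2\Gamma\le C_\eta\int_S(\Delta\Gamma)^{1/2}.
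\]
The function $z+\delta-\Gamma$ is nonnegative and vanishes on $S$. Taking spherical means, we see that the density of its Laplacian is nonnegative almost everywhere on $S$. That is, $\Delta\Gamma\le w$ there. Hence $\int_{B_2}w^{1/2}\ge c_\eta$, which proves \eqref{rh}.

Now average \eqref{rh} over translations against a mollifier. By the reverse Minkowski inequality in $L^{1/2}$, the mollification $\mu_\tau$ satisfies \eqref{rh} with $\mu_\tau$ in place of both $\mu$ and $w$. Fix $\eta$ small and apply Gehring's lemma, in the form of Giaquinta and Modica \cite[Chapter V, Proposition 1.1]{G}, to $\mu_\tau^{1/2}$. A finite covering reduces the dilation factor $8$ to the one used there. We obtain $\|\mu_\tau\|_{L^m(B_{3/4})}\le C$ for a universal $m>1$. Letting $\tau\to0$ and using $|D^2h|\le C\mu$ completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T4}}]
Let $h$ be as in Proposition \ref{iso}. Summing \eqref{poin} over dyadic radii gives
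\[
\Theta(h,B_1)\le C\big(1+\mathcal M(|D^2h|\mathbf 1_{B_{3/4}})\big)\quad\text{in }B_{1/2}.
\]
Hence $(\mathrm W_m)$ holds for a universal $m>1$. Property $(\mathrm L_\alpha)$ holds for a universal $\alpha>0$. Decrease $m$, keeping $m>1$, until $m<3$ and $m(1-\alpha)<1$. Proposition \ref{transfer}(ii) then applies with $p=(1+m)/2$. If all the recession operators are odd, then $(\mathrm W_m)$ holds for some $m>2$, and we apply Proposition \ref{transfer}(i) on balls contained in $\Omega$.
\end{proof}

\section{Final remarks}

Theorem \ref{T2} settles when all finite exponents are admissible. When $\alpha_F<1$, it leaves undecided the range $\varepsilon\le p(1-\alpha_F)\le n$. The constants in \eqref{glob} come from compactness and are not explicit, and we have not treated data in $L^n$.

The proof of Lemma \ref{alg} uses both isotropy and homogeneity. It does not decide whether every uniformly elliptic equation $F(D^2u)=0$ in $\R^3$ has solutions in $W^{2,1}_{\rm loc}$.

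\begin{thebibliography}{99}\small

\bibitem{ASS} S. Armstrong, L. Silvestre and C. Smart, \emph{Partial regularity of solutions of fully nonlinear, uniformly elliptic equations}, Comm. Pure Appl. Math. 65 (2012).

\bibitem{BSFR} J. da S. Bessa, J. V. da Silva, M. N. B. Frederico and G. C. Ricarte, \emph{Sharp Hessian estimates for fully nonlinear elliptic equations under relaxed convexity assumptions, oblique boundary conditions and applications}, arXiv:2205.07818.

\bibitem{BH} S.-S. Byun and J. Han, \emph{$W^{2,p}$-estimates for fully nonlinear elliptic equations with oblique boundary conditions}, J. Differential Equations 268 (2020).

\bibitem{C} L. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}, Ann. of Math. 130 (1989).

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, AMS Colloquium Publications 43, 1995.

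\bibitem{CP} L. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998).

\bibitem{Ca} S. Campanato, \emph{Un risultato relativo ad equazioni ellittiche del secondo ordine di tipo non variazionale}, Ann. Scuola Norm. Sup. Pisa 21 (1967).

\bibitem{CKLS} M. Crandall, M. Kocan, P.-L. Lions and A. \'Swiech, \emph{Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations}, Electron. J. Differential Equations 1999, no. 24.

\bibitem{DL} H. Dong and Z. Li, \emph{On the $W^2_p$ estimate for oblique derivative problem in Lipschitz domains}, arXiv:1808.02124.

\bibitem{G} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{Hu} Q. Huang, \emph{Regularity theory for $L^n$-viscosity solutions to fully nonlinear elliptic equations with asymptotical approximate convexity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019).

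\bibitem{J} R. Jensen, \emph{Uniformly elliptic PDEs with bounded, measurable coefficients}, J. Fourier Anal. Appl. 2 (1996).

\bibitem{Kim} S. Kim, \emph{Singular solutions for fully nonlinear elliptic PDE: four dimensions suffice}, arXiv:2612.22467.

\bibitem{KS} S. Koike and A. \'Swiech, \emph{Weak Harnack inequality for fully nonlinear uniformly elliptic PDE with unbounded ingredients}, J. Math. Soc. Japan 61 (2009).

\bibitem{Kr} N. V. Krylov, \emph{On the existence of $W^2_p$ solutions for fully nonlinear elliptic equations under relaxed convexity assumptions}, arXiv:1203.1655.

\bibitem{LST} N. Q. Le, Q. Sun and H. V. Tran, \emph{Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three}, arXiv:2608.13380.

\bibitem{LZ1} D. Li and K. Zhang, \emph{$W^{2,p}$ interior estimates of fully nonlinear elliptic equations}, arXiv:1901.06063.

\bibitem{LZ2} D. Li and K. Zhang, \emph{Regularity for fully nonlinear elliptic equations with oblique boundary conditions}, Arch. Ration. Mech. Anal. 228 (2018); arXiv:1901.06135.

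\bibitem{Lin} F.-H. Lin, \emph{Second derivative $L^p$-estimates for elliptic equations of nondivergent type}, Proc. Amer. Math. Soc. 96 (1986).

\bibitem{MS} E. Milakis and L. Silvestre, \emph{Regularity for fully nonlinear elliptic equations with Neumann boundary data}, Comm. Partial Differential Equations 31 (2006).

\bibitem{NV} N. Nadirashvili and S. Vl\u adu\c t, \emph{Singular solutions of Hessian elliptic equations in five dimensions}, J. Math. Pures Appl. 100 (2013).

\bibitem{NT} T. M. Nascimento and E. V. Teixeira, \emph{Sharp Hessian integrability for fully nonlinear elliptic supersolutions in low dimensions}, arXiv:2609.06817.

\bibitem{PST} E. Pimentel, M. Santos and E. V. Teixeira, \emph{Fractional Sobolev regularity for fully nonlinear elliptic equations}, arXiv:2204.03119.

\bibitem{PT} E. Pimentel and E. V. Teixeira, \emph{Sharp Hessian integrability estimates for nonlinear elliptic equations: an asymptotic approach}, J. Math. Pures Appl. 106 (2016).

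\bibitem{ST} L. Silvestre and E. V. Teixeira, \emph{Regularity estimates for fully non linear elliptic equations which are asymptotically convex}, in Contributions to Nonlinear Elliptic Equations and Systems, Birkh\"auser, 2015.

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).

\bibitem{SoT} A. Sobral and E. V. Teixeira, \emph{From qualitative smoothness to uniform estimates for fully nonlinear elliptic equations}, arXiv:2609.16334.

\end{thebibliography}
\end{document}
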